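\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\dv}{div}

\title{Failure of Floquet Theory for Parabolic Equations\\
with Analytic Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that analyticity of the coefficients does not imply completeness of the Floquet solutions of a time-periodic parabolic equation. We construct explicit uniformly parabolic equations, with analytic periodic coefficients, that have solutions decaying like $e^{-ct^3}$. By duality, we obtain equations whose Floquet solutions have a closed span of infinite codimension. The examples include a system on the circle with no Floquet solution at all, real scalar equations on flat tori of dimension at least three with diffusion matrix arbitrarily close to the identity, and the heat equation $u_t=\dv(A\nabla u)$ in a bounded analytic domain of any dimension at least four. As an application, we obtain a dissipative reaction-diffusion-advection system with analytic nonlinearities whose global attractor lies in no finite-dimensional Lipschitz submanifold of the phase space. In particular, this system has no inertial manifold.
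\end{abstract}

\noindent{\bf Keywords.} Floquet solutions, periodic parabolic equations, analytic coefficients, super-exponential decay, global attractors, inertial manifolds.\\
{\bf Mathematics Subject Classification (2020):} 35B10, 35B40, 35B42, 35K10, 35K57, 37L25.

\section{Introduction}

By Floquet's theorem, every solution of a linear system of ordinary differential equations with periodic coefficients is a finite sum of solutions of the form
\begin{equation}
e^{\lambda t}\sum_{j=0}^{J}t^jp_j(t),\qquad p_j(t+1)=p_j(t).
\label{floquet}
\end{equation}
For a parabolic equation $u_t=L(t)u$, with $L(t+1)=L(t)$, on a bounded domain or a closed manifold, the corresponding question is whether these {\it Floquet solutions} are {\it complete}, that is, whether their initial values span a dense subspace of $L^2$. These initial values are the root vectors, for the nonzero eigenvalues, of the compact monodromy operator $\mathcal M:u(0)\mapsto u(1)$. Completeness is known under smallness or spectral gap conditions (see \cite{Mil}, \cite[Chapter 5]{Kuch} and references therein), and for real scalar equations on an interval \cite{CLM}. For the linearized Navier-Stokes equations the question appears in Yudovich's list of problems \cite{Yud}.

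Completeness can fail when there are solutions that decay faster than any exponential. Miller \cite{Miller} constructed a scalar equation, with coefficients that are H\"older continuous in time, that has a solution vanishing after a finite time. Meshkov \cite{Mesh} obtained super-exponential decay for the heat equation with a bounded, non-periodic, complex potential. Periodic examples of class $C^\infty$ were given by Eden, Kalantarov and Zelik \cite{EKZ} for abstract equations, and by Kostianko and Zelik \cite{KZ} for systems on the circle. In the last two papers the linear example is embedded in a smooth dissipative system, which then has no inertial manifold in the sense of \cite{FST}. This conclusion is stronger than that of the spectral obstructions in \cite{MSS}, which concern normally hyperbolic manifolds.

In all these examples of fast decay the solution is handed over from one Fourier mode to the next, by couplings that are turned on and off with cut-off functions. No such procedure is available for analytic coefficients. On the other hand, analytic coefficients are the ones that occur in many applications, since bounded complete trajectories of autonomous semilinear parabolic equations with analytic nonlinearities are analytic in time (see, e.g., \cite{Henry}). To our knowledge, it has remained open whether analyticity restores completeness, and whether it excludes super-exponential convergence of trajectories on a global attractor.

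In this paper we answer both questions in the negative. Let $\T=\R/2\pi\Z$, let $m$ be a positive integer, and consider the equation
\begin{equation}
F_t=(\partial_x+imt)^2F,\qquad x\in\T.
\label{model}
\end{equation}
It has the solutions
\begin{equation}
F_k(t,x)=\exp\Big(ikx-\frac{(k+mt)^3}{3m}\Big),\qquad k\in\Z.
\label{Fk}
\end{equation}
This decay is classical. It is that of Kelvin's waves in an unbounded shear flow \cite{Kelvin}, and of perturbations of the normal state of a superconductor that carries a current (see \cite{Almog}). Equation \eqref{model} is not periodic in time, but
$$
F_k(t+1,x)=e^{-imx}F_{k+m}(t,x).
$$
Therefore, if $w$ satisfies
\begin{equation}
w(t+1,x)=e^{imx}w(t,x),
\label{twist}
\end{equation}
then the shift $t\mapsto t+1$ permutes the functions $wF_k$, and one expects them to solve a periodic equation. The difficulty is that $w$ must vanish somewhere, for otherwise the winding number of $w(t,\cdot)$ would be independent of $t$, contrary to \eqref{twist}. Conjugating \eqref{model} by $w$ thus produces singular coefficients. We will remove these singularities by means of a second component, or of additional space variables.

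We treat first a system on the circle, where the construction is simplest. In section \ref{sec:torus} we give a general criterion for scalar equations, and apply it on flat tori. Section \ref{sec:domain} deals with self-adjoint equations in bounded domains, and section \ref{sec:nonlinear} with the nonlinear problem. As in \cite{EKZ,KZ}, the monodromy operator acts on the fast solutions as a weighted shift. A related use of a nontrivial bundle, for periodic elliptic operators on manifolds, is found in \cite{KOS}. Our results do not cover real scalar equations in two space dimensions, nor the Navier-Stokes equations.

Throughout, {\it analytic} means real analytic in all the variables, including time, and {\it periodic} means of period $1$ in $t$. Function spaces are complex, and $\|\cdot\|$ is the $L^2$-norm.

\section{A system on the circle without Floquet solutions}
\label{sec:system}

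We denote by $\cL_m$ the space of analytic functions on $\R\times\T$ that satisfy \eqref{twist}. The same notation is used for vector-valued functions, and for functions that depend on further variables. Observe that
\begin{equation}
\partial_t\cL_m\subset\cL_m,\qquad
(\partial_x-imt)\cL_m\subset\cL_m,\qquad
f\,\overline g\ \hbox{ is periodic for } f,g\in\cL_m.
\label{rules}
\end{equation}
All our examples are built from the theta function
$$
\vartheta(t,x)=\sum_{j\in\Z}e^{-(t-j)^2}e^{ijx}=e^{-t^2}\,\Theta(2t+ix),
\qquad \Theta(z)=\sum_{j\in\Z}e^{-j^2+jz}.
$$

\begin{prop}
\label{prop:theta}
The function $\vartheta$ belongs to $\cL_1$. It vanishes exactly when $t\in\frac12+\Z$ and $x\in\pi+2\pi\Z$, and $\vartheta_x\neq0$ at these points.
\end{prop}

\begin{proof}
The function $\Theta$ is entire, and \eqref{twist} with $m=1$ follows by shifting the index of summation. By Jacobi's triple product formula,
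$$
\Theta(z)=\prod_{j\ge1}(1-e^{-2j})(1+e^{1-2j+z})(1+e^{1-2j-z}).
$$
Hence the zeros of $\Theta$ are simple, and they are the points whose real part is an odd integer and whose imaginary part is an odd multiple of $\pi$.
\end{proof}

\begin{thm}
\label{thm:system}
There are analytic, periodic, skew-Hermitian $2\times2$ matrices $\cA(t,x)$ and $\cB(t,x)$ such that every solution of
\begin{equation}
U_t+\cB\,U=(\partial_x+\cA)^2U,\qquad x\in\T,\quad U\in\C^2,
\label{system}
\end{equation}
satisfies, for all $t\ge s$,
\begin{align}
\|U(t)\|&\le e^{-(t-s)^3/12}\,\|U(s)\|,\label{L2}\\
\|U(t)\|_{H^1}&\le C\,(1+t-s)\,e^{-(t-s)^3/12}\,\|U(s)\|_{H^1}.\label{H1}
\end{align}
In particular, \eqref{system} has no nonzero Floquet solution.
\end{thm}

\begin{proof}
Let $f_1=\vartheta$ and $f_2=(\partial_x-it)\vartheta$. By \eqref{rules} and Proposition \ref{prop:theta}, these functions belong to $\cL_1$ and have no common zero. Set
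$$
g=\frac{1}{\sqrt{|f_1|^2+|f_2|^2}}
\begin{pmatrix}f_1&-\overline{f_2}\\ f_2&\overline{f_1}\end{pmatrix},
\qquad
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$
The matrix $g$ is analytic and unitary, and $g(t+1,x)=g(t,x)e^{ix\sigma}$. The matrices $g_t$ and $g_x-it\,g\sigma$ obey the same rule. Consequently,
$$
\cA=-(g_x-it\,g\sigma)g^{-1}\qquad\hbox{and}\qquad \cB=-g_tg^{-1}
$$
are analytic, periodic and skew-Hermitian. For $U=gV$ we have
$$
(\partial_x+\cA)U=g\,(\partial_x+it\sigma)V,\qquad U_t+\cB U=g\,V_t.
$$
Thus \eqref{system} is equivalent to $V_t=(\partial_x+it\sigma)^2V$. Between the times $s$ and $t$, the $k$-th Fourier coefficients of the two components of $V$ are multiplied by
$$
\exp\Big(-\int_s^t(k\pm\tau)^2\,d\tau\Big)\le e^{-(t-s)^3/12}.
$$
This proves \eqref{L2}. Since $\cA$ is bounded, $\|U\|_{H^1}^2$ is equivalent, uniformly in time, to $\|V\|^2+\|(\partial_x+it\sigma)V\|^2$. Hence \eqref{H1} follows from
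$$
\big(1+(k\pm t)^2\big)^{1/2}\le(1+t-s)\big(1+(k\pm s)^2\big)^{1/2}.
$$
Finally, \eqref{L2} gives $\|\mathcal M^j\|\le e^{-j^3/12}$, so that the spectrum of $\mathcal M$ is $\{0\}$.
\end{proof}

For later use, we write \eqref{system} as
\begin{equation}
U_t=U_{xx}+2\cA\,U_x+\cC\,U,\qquad \cC=\cA_x+\cA^2-\cB.
\label{system2}
\end{equation}

\subsection*{Remark 2.1}
The first-order term in \eqref{system2} can be traded for a constant cross-diffusion term, in the manner of Kwak \cite{Kwak}. Indeed, the functions $U$, $P=U_x$ and $Q=2\cA U$ satisfy
\begin{align*}
U_t&=U_{xx}+2\cA P+\cC U,\\
P_t&=P_{xx}+Q_{xx}+(\cC-2\cA_x)P+(\cC_x-2\cA_{xx})U,\\
Q_t&=Q_{xx}+4(\cA^2-\cA_x)P+2(\cA_t+\cA\cC-\cA_{xx})U.
\end{align*}
Hence decay like $e^{-ct^3}$ occurs also for a strongly parabolic system with a constant diffusion matrix and an analytic periodic potential.

\section{Scalar equations on flat tori}
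\label{sec:torus}

In this section we consider scalar equations
\begin{equation}
u_t=L(t)u=\sum_{i,j=1}^na_{ij}\,\partial_i\partial_ju+\sum_{j=1}^nb_j\,\partial_ju+c\,u
\qquad\hbox{on }\T^n.
\label{scalar}
\end{equation}
We call $v_t=L(-t)^*v$ the {\it dual equation}. If the coefficients of \eqref{scalar} are analytic and periodic, or real, then so are those of the dual equation. The following standard observation turns fast decay into incompleteness. It applies equally to the boundary value problem of section \ref{sec:domain}.

\begin{lem}
\label{lem:dual}
Suppose that a solution of $u_t=L(t)u$ decays in $L^2$ faster than every exponential. Then $u(0)$ is orthogonal to the initial value of every Floquet solution of the dual equation.
\end{lem}

\begin{proof}
For any solutions $u$ and $v$ of the two equations, the inner product $(u(t),v(1-t))$ is constant on $[0,1]$. Hence the monodromy operator of the dual equation is $\mathcal M^*$. Let $v_0$ be a root vector of $\mathcal M^*$ for a nonzero eigenvalue. Since $\mathcal M^*$ is invertible on the corresponding finite-dimensional root space, we can write $v_0=(\mathcal M^*)^jv_j$ with $\|v_j\|\le C^j\|v_0\|$. Therefore $(u(0),v_0)=(u(j),v_j)\to0$, as $j\to\infty$.
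\end{proof}

Next, we give conditions under which the zeros of $w$ cause no singularities. The coordinates on $\T^2$ are denoted by $(x,y)$.

\begin{prop}
\label{prop:criterion}
Let $w(t,x,y)$ belong to $\cL_m$, and let $X=\partial_x+a\,\partial_y$, where $a(t,x,y)$ is real, analytic and periodic. Assume that
\begin{equation}
|w|^2+|w_y|^2>0\qquad\hbox{and}\qquad Xw=(imt+r)\,w,
\label{conditions}
\end{equation}
for some analytic function $r$. Then $r$ is periodic, and there are analytic periodic functions $p$ and $q$ such that all the functions $u_k=wF_k$, $k\in\Z$, solve
\begin{equation}
u_t=(X-r)^2u+u_{yy}+p\,u_y+q\,u.
\label{twoD}
\end{equation}
\end{prop}

\begin{proof}
By \eqref{rules}, the function $rw=(X-imt)w$ belongs to $\cL_m$. Hence $r$ is periodic on the dense set where $w\ne0$, and therefore everywhere. For any function $G(t,x)$, the second condition in \eqref{conditions} gives
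$$
(X-r)(wG)=w\,(\partial_x+imt)G.
$$
Applying this identity twice and using \eqref{model}, we obtain
$$
\partial_tu_k-(X-r)^2u_k-\partial_y^2u_k=(w_t-w_{yy})F_k.
$$
Define
$$
p=\frac{(w_t-w_{yy})\,\overline{w_y}}{|w|^2+|w_y|^2},\qquad
q=\frac{(w_t-w_{yy})\,\overline{w}}{|w|^2+|w_y|^2}.
$$
These functions are analytic by \eqref{conditions} and periodic by \eqref{rules}, and $pw_y+qw=w_t-w_{yy}$. Since $F_k$ does not depend on $y$, equation \eqref{twoD} follows.
\end{proof}

\subsection{An example in two dimensions}

Let $M$ be a positive integer, and set
$$
\vartheta_1=\vartheta(t,x+My),\qquad
\vartheta_2=\vartheta(t+\tfrac12,x-My),\qquad
w=\vartheta_1\vartheta_2.
$$
Under the shift $t\mapsto t+1$ the two factors are multiplied by $e^{i(x+My)}$ and $e^{i(x-My)}$, so that $w\in\cL_2$. By Proposition \ref{prop:theta}, $\vartheta_1$ can vanish only for $t\in\frac12+\Z$, and $\vartheta_2$ only for $t\in\Z$. Hence $\rho=|\vartheta_1|^2+|\vartheta_2|^2$ is positive. Let a prime denote the derivative of $\vartheta$ in its second argument. Then
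$$
w_y=M(\vartheta_1'\vartheta_2-\vartheta_1\vartheta_2'),
$$
which does not vanish at the zeros of $w$, again by Proposition \ref{prop:theta}. This is the first condition in \eqref{conditions}. To obtain the second one, we choose the periodic function
$$
a=\frac{|\vartheta_1|^2-|\vartheta_2|^2}{M\rho},\qquad |a|\le\frac1M.
$$
Then $1+Ma=2|\vartheta_1|^2/\rho$ and $1-Ma=2|\vartheta_2|^2/\rho$, and so
$$
Xw=(1+Ma)\,\vartheta_1'\vartheta_2+(1-Ma)\,\vartheta_1\vartheta_2'
=\frac{2}{\rho}\big(\overline{\vartheta_1}\,\vartheta_1'+\overline{\vartheta_2}\,\vartheta_2'\big)\,w.
$$
Thus Proposition \ref{prop:criterion} applies with $m=2$. Expanding \eqref{twoD}, we find that the functions $u_k=wF_k$ solve an equation of the form
\begin{equation}
u_t=u_{xx}+2a\,u_{xy}+(1+a^2)u_{yy}+(b+i\beta)\cdot\nabla u+(c_1+ic_2)\,u,
\label{twoDexp}
\end{equation}
where the vectors $b,\beta$ and the scalars $c_1,c_2$ are real, analytic and periodic. Moreover,
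\begin{equation}
\|u_k(t)\|=\|w(t)\|\,e^{-(k+2t)^3/6},
\label{rate}
\end{equation}
where $\|w(t)\|$ is positive and periodic. The initial values $u_k(0)$ are nonzero multiples of $e^{ikx}w(0)$, and hence they are linearly independent.

\subsection{An example with real coefficients}

We now replace the imaginary unit in \eqref{twoDexp} by a derivative in a third variable $z\in\T$. For a positive integer $N$, the functions $e^{iNz-N^2t}u_k$ solve
\begin{align}
u_t={}&u_{xx}+2a\,u_{xy}+(1+a^2)u_{yy}+\frac1N\,\beta\cdot\nabla u_z
+\Big(1-\frac{c_1}{N^2}\Big)u_{zz}\nonumber\\
&+b\cdot\nabla u+\frac{c_2}{N}\,u_z,
\label{threeD}
\end{align}
where $\nabla$ still denotes the gradient in $(x,y)$. The coefficients of \eqref{threeD} are real, and there is no term of order zero. By choosing first $M$ and then $N$ large, we make the diffusion matrix as close to the identity as we wish. In higher dimensions we add to \eqref{twoDexp} or \eqref{threeD} the Laplacian in the remaining variables, and keep the same solutions. In view of \eqref{rate} and Lemma \ref{lem:dual}, we have proved the following theorem.

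\begin{thm}
\label{thm:torus}
Let $\varepsilon\in(0,1)$ and $n\ge2$. There is an equation \eqref{scalar} with analytic periodic coefficients, whose matrix $(a_{ij})$ is real, symmetric and everywhere within $\varepsilon$ of the identity, that has infinitely many linearly independent solutions with
$$
\lim_{t\to\infty}t^{-3}\log\|u(t)\|=-\frac43.
$$
If $n\ge3$, one can take the $b_j$ real and $c=0$. In either case, the initial values of the Floquet solutions of the dual equation have a closed span of infinite codimension in $L^2(\T^n)$.
\end{thm}

\subsection*{Remark 3.1}
Equation \eqref{threeD} obeys the maximum principle, and real and imaginary parts of the above solutions are real solutions with fast decay. A real scalar equation always has a positive Floquet solution, by the Krein-Rutman theorem, so the full conclusion of Theorem \ref{thm:system} cannot hold for it. We do not know whether Theorem \ref{thm:torus} holds with $\varepsilon=0$, or with real coefficients when $n=2$.

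\section{Heat conduction in a bounded domain}
\label{sec:domain}

The equations of the previous section have lower-order terms. Here we show that such terms are not needed, by considering the self-adjoint problem
\begin{equation}
u_t=\dv\big(A(t,\cdot)\nabla u\big)\quad\hbox{in }\Omega,\qquad u=0\quad\hbox{on }\partial\Omega.
\label{heat}
\end{equation}
The function $w$ will be replaced by a moving orthonormal pair of vectors in $\R^3$. Since no drift is available, this pair must not spin in its own plane as time advances. We first construct such a pair. The dot denotes the bilinear product.

\begin{lem}
\label{lem:frame}
There is a $\C^3$-valued function $\zeta\in\cL_4$ such that
\begin{equation}
\zeta\cdot\zeta=0,\qquad \overline\zeta\cdot\zeta=2,\qquad \overline\zeta\cdot\zeta_t=0.
\label{frame}
\end{equation}
\end{lem}

\begin{proof}
By Proposition \ref{prop:theta}, the vector $f=\big(\vartheta(t,x)^2,\vartheta(t,x+\pi)^2\big)$ belongs to $\cL_2$ and never vanishes. We have $f=e^{-2t^2}h(2t+ix)$, where $h=(h_1,h_2)$ is entire and $h_1/h_2$ is not constant. Let
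$$
\psi=\log|h(2t+ix)|^2=4t^2+\log|f|^2.
$$
Since $|f|$ is periodic, so is $\psi_x$, and $\int_0^1\psi_{tt}\,dt=8$. Direct differentiation gives
$$
\frac{{\rm Im}(\overline f\cdot f_t)}{|f|^2}=\frac{2\,{\rm Im}(\overline h\cdot h')}{|h|^2}=-\psi_x,
\qquad
\frac14\psi_{tt}+\psi_{xx}=\frac{4\,|h_1h_2'-h_2h_1'|^2}{|h|^4}.
$$
By the first identity, the unit vector
$$
\tilde f=\frac{f}{|f|}\exp\Big(i\int_0^t\psi_x(\tau,x)\,d\tau\Big)
$$
satisfies $\overline{\tilde f}\cdot\tilde f_t=0$. Moreover,
$$
\tilde f(t+1,x)=e^{2i\chi(x)}\tilde f(t,x),\qquad
\chi(x)=x+\frac12\int_0^1\psi_x\,dt.
$$
By the second identity,
$$
\chi'(x)=\frac12\int_0^1\Big(\frac14\psi_{tt}+\psi_{xx}\Big)dt>0,
$$
because the entire function $h_1h_2'-h_2h_1'$ has only isolated zeros. Hence $\chi$ defines an analytic diffeomorphism of $\T$. The unit vector $s(t,x)=\tilde f(t,\chi^{-1}(x))$ then belongs to $\cL_2$, and $\overline s\cdot s_t=0$. Finally, we apply the classical quadratic map
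$$
\zeta=\zeta(s)=\big(s_1^2-s_2^2,\ i(s_1^2+s_2^2),\ -2s_1s_2\big).
$$
Then $\zeta\in\cL_4$. The relations \eqref{frame} follow from the identities $\zeta(s)\cdot\zeta(s)=0$ and $\overline{\zeta(s)}\cdot\zeta(s')=2(\overline s\cdot s')^2$.
\end{proof}

\begin{thm}
\label{thm:domain}
For every $n\ge4$ there are a bounded domain $\Omega\subset\R^n$ with analytic boundary, and a real, symmetric, positive definite matrix $A$, analytic and periodic on $\R\times\overline\Omega$, such that \eqref{heat} has infinitely many linearly independent solutions with
$$
\lim_{t\to\infty}t^{-3}\log\|u(t)\|=-\frac{16}{3}.
$$
For the conductivity $A(-t,\cdot)$, the initial values of the Floquet solutions have a closed span of infinite codimension in $L^2(\Omega)$.
\end{thm}

\begin{proof}
Let $B$ be the unit ball of $\R^{n-1}$. The map
$$
(x,y)\mapsto\big(\sqrt{4+2y_1}\,\cos x,\ \sqrt{4+2y_1}\,\sin x,\ y_2,\dots,y_{n-1}\big)
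$$
is an analytic, volume-preserving embedding of a neighborhood of $\T\times\overline B$ in $\R^n$. Such a change of variables preserves the form of \eqref{heat}. It is therefore enough to work on $\T\times B$.

Let $\zeta=e_1+ie_2$ be given by Lemma \ref{lem:frame}. By \eqref{frame}, the real vectors $e_1$, $e_2$ and $e_3=e_1\times e_2$ are orthonormal. The vector $e_3$ is periodic, since it does not change when $\zeta$ is multiplied by a number of modulus one. With the notation $(\alpha\otimes\beta)\xi=\alpha\,(\beta\cdot\xi)$, define the real matrices
$$
R=-\sum_{j=1}^3\partial_xe_j\otimes e_j+4t\,(e_1\otimes e_2-e_2\otimes e_1),
\qquad
S=-e_3\otimes\partial_te_3-\partial_te_3\otimes e_3.
$$
The matrix $R$ is skew-symmetric, while $S$ is symmetric, periodic and of trace zero. We have
\begin{equation}
\zeta_x+R\zeta=4it\,\zeta,\qquad S\zeta=\zeta_t.
\label{RS}
\end{equation}
The first identity is immediate. For the second one, \eqref{frame} shows that $\zeta_t$ is orthogonal to $e_1$ and $e_2$, whence $\zeta_t=(e_3\cdot\zeta_t)e_3=-(\partial_te_3\cdot\zeta)e_3$. By \eqref{rules} and \eqref{RS}, $R\zeta$ belongs to $\cL_4$. Since a real skew-symmetric $3\times3$ matrix is determined by its value on $\zeta$, it follows that $R$ is periodic.

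Next, we realize $R$ and $S$ by differential operators. Write $y'=(y_1,y_2,y_3)$, and choose a Dirichlet eigenfunction of $-\Delta_y$ in $B$ of the form $\varphi(|y|)y_1$, with eigenvalue $\lambda$. All the functions
$$
\Phi_\xi(y)=\varphi(|y|)\,\xi\cdot y',\qquad \xi\in\C^3,
$$
belong to the same eigenspace. For a real skew-symmetric matrix $J$, the vector field $Y_J=(J^Ty')\cdot\nabla_{y'}$ is divergence free and annihilates $|y|$, so that $Y_J\Phi_\xi=\Phi_{J\xi}$. Let $J_1,J_2,J_3$ be the matrices of the cross products with the three coordinate vectors, and let $Y_j=Y_{J_j}$. The formula for the double cross product gives
$$
\sum_{i,j=1}^3S_{ij}J_iJ_j=S-({\rm tr}\,S)\,I=S.
$$
Set $X=\partial_x+Y_R$ and $K=1+\max|S|$, where $|S|$ is the operator norm, and consider
\begin{equation}
u_t=X^2u+K\Delta_yu+\sum_{i,j=1}^3S_{ij}Y_iY_ju.
\label{heat2}
\end{equation}
The fields $X$ and $Y_j$ are divergence free, and $S$ does not depend on $y$. Hence \eqref{heat2} is of the form \eqref{heat}, with the analytic periodic matrix
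$$
A=X\otimes X+K\,I_y+\sum_{i,j=1}^3S_{ij}\,Y_i\otimes Y_j,
$$
where $I_y$ is the projection on the $y$ variables. For $\eta\in\R^{n-1}$ and $y\in\overline B$ we have $\sum_j(Y_j\cdot\eta)^2=|y'\times\eta'|^2\le|\eta|^2$. Therefore the quadratic form of $A$ at $(\eta_0,\eta)$ is at least $(\eta_0+Y_R\cdot\eta)^2+|\eta|^2$, and $A$ is positive definite.

By \eqref{RS}, for any function $G(t,x)$ we have
$$
X(G\,\Phi_\zeta)=(G_x+4it\,G)\,\Phi_\zeta,\qquad
\sum_{i,j=1}^3S_{ij}Y_iY_j\Phi_\zeta=\partial_t\Phi_\zeta.
$$
Consequently, with $m=4$ in \eqref{Fk}, the functions
$$
u_k=e^{-K\lambda t}F_k\,\Phi_\zeta,\qquad k\in\Z,
$$
solve \eqref{heat2} and vanish on the boundary. They are linearly independent, and $\|u_k(t)\|$ is a positive constant times $e^{-K\lambda t-(k+4t)^3/12}$. The last assertion follows from Lemma \ref{lem:dual}.
\end{proof}

\subsection*{Remark 4.1}
Since $X$ and the $Y_j$ are tangent to the boundary, the same proof, with a Neumann eigenfunction, applies to the conormal boundary condition. Replacing $B$ by the unit sphere of $\R^3$, and $\varphi$ by $1$, we obtain the same result on the closed three-dimensional manifold $\T\times S^2$.

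\section{An analytic dissipative system without inertial manifold}
\label{sec:nonlinear}

In this section we place the solutions of section \ref{sec:system} on the attractor of an autonomous system. As in \cite{EKZ,KZ}, the periodic coefficients will be generated by additional equations. However, we cannot modify the coefficients in the past in order to keep a solution bounded there. We will use the connectedness of the attractor instead.

We first extend the coefficients. An analytic periodic function $f$ has an expansion $f=\sum f_{jk}e^{2\pi ijt}e^{ikx}$ with exponentially decaying coefficients. For $p,q\in\C$ we set
$$
f^\sharp(p,q)=\sum_{j,k\in\Z}f_{jk}\Big(\frac{2p}{1+|p|^2}\Big)^{[j]}\Big(\frac{2q}{1+|q|^2}\Big)^{[k]},
$$
where $z^{[j]}=z^j$ for $j\ge0$, and $z^{[j]}=\overline z^{\,|j|}$ for $j<0$. The two fractions take their values in the closed unit disc, and the series converges on a larger polydisc. Hence $f^\sharp$ is analytic on $\C^2=\R^4$ and bounded with all its derivatives. Moreover, $f^\sharp(e^{2\pi it},e^{ix})=f(t,x)$.

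Let $\cA$ and $\cC$ be as in \eqref{system2}, and let $\mu=1+\sup|\cC^\sharp|$. We consider on $\T$ the system
\begin{align}
p_t&=p_{xx}+2\pi i\,p+(1-|p|^2)\,p,\label{p}\\
q_t&=q_{xx}+(2-|q|^2)\,q,\label{q}\\
U_t&=U_{xx}+2\cA^\sharp(p,q)\,U_x+(1-|U|^2)\big(\cC^\sharp(p,q)+\mu\big)U.\label{U}
\end{align}
In terms of $Z=(p,q,U)\in\R^8$, it has the form $Z_t=Z_{xx}+G_1(Z)Z_x+G_0(Z)$, where $G_0$ and $G_1$ are analytic and depend on neither $t$ nor $x$.

This system is locally well posed in $H^1$ (see \cite{Henry}). By the choice of $\mu$,
$$
|U|^2\le{\rm Re}\,\big(\overline U\cdot(\cC^\sharp+\mu)U\big)\le2\mu|U|^2.
$$
Taking the inner product of the system with $Z$, and then with $-Z_{xx}$, and using Young's inequality, we obtain
\begin{align*}
\frac{d}{dt}\|Z\|^2+\|Z_x\|^2+c\,\|Z\|_{L^4}^4&\le C\|Z\|^2,\\
\frac{d}{dt}\|Z_x\|^2+\|Z_{xx}\|^2&\le C\big(\|Z\|_{H^1}^2+\|Z\|_{L^6}^6\big)
\le C\big(1+\|Z\|^4\big)\|Z\|_{H^1}^2.
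\end{align*}
By the uniform Gronwall lemma, the solutions are global and there is an absorbing ball in $H^1$. The solution maps are continuously differentiable, and compact for positive times. Hence the system has a global attractor $\mathfrak A\subset H^1$ of finite fractal dimension, which is the union of the bounded complete trajectories (see \cite{Hale,Temam}).

By a {\it finite-dimensional Lipschitz submanifold} we mean a subset of $H^1$ that is, near each of its points, the graph of a Lipschitz map over a finite-dimensional subspace. No invariance is required.

\begin{thm}
\label{thm:nonlinear}
The attractor $\mathfrak A$ contains two trajectories with $Z_1(0)\ne Z_2(0)$ and
\begin{equation}
\|Z_1(t)-Z_2(t)\|_{H^1}\le C\,e^{-t^3/256},\qquad t\ge0.
\label{pair}
\end{equation}
Moreover, there is no bounded linear map $T$ of finite rank on $H^1$ such that
\begin{equation}
\|Z-Z'\|_{H^1}\le|T(Z-Z')|\qquad\hbox{for all } Z,Z'\in\mathfrak A,
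\label{mane}
\end{equation}
and $\mathfrak A$ is contained in no finite-dimensional Lipschitz submanifold. In particular, system \eqref{p}--\eqref{U} has no inertial manifold.
\end{thm}

\begin{proof}
The functions $p=e^{2\pi it}$ and $q=e^{ix}$ solve \eqref{p} and \eqref{q}. With this choice, \eqref{U} becomes the periodic equation
\begin{equation}
U_t=U_{xx}+2\cA U_x+\cC U+\mu U-|U|^2(\cC+\mu)U.
\label{Uper}
\end{equation}
By the above estimates, its period map $\Pi$ has a compact global attractor $\mathfrak K\subset H^1$, with $\Pi\mathfrak K=\mathfrak K$. This set is connected. Indeed, if $\mathcal O$ is a ball that contains $\mathfrak K$, then the connected sets $\Pi^j\mathcal O$ contain $\mathfrak K$, and they eventually lie in any given neighborhood of it. Zero and the constant unit vectors are steady states of \eqref{Uper}, and so they belong to $\mathfrak K$. It follows that $\mathfrak K$ contains nonzero points $U_0$ of arbitrarily small norm. Through each of them passes a bounded complete trajectory $U(t)$ of \eqref{Uper}.

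By \eqref{H1}, the propagator of the linear part of \eqref{Uper} has norm at most $C_1e^{-(t-s)^3/16}$ in $H^1$. Since $H^1$ is an algebra, Duhamel's formula gives
$$
\|U(t)\|_{H^1}\le C_1e^{-t^3/16}\|U_0\|_{H^1}
+C_2\int_0^te^{-(t-s)^3/16}\,\|U(s)\|_{H^1}^3\,ds.
$$
Let $\gamma=1/256$ and $E(t)=\max_{0\le s\le t}e^{\gamma s^3}\|U(s)\|_{H^1}$. By convexity, $t^3\le\frac{16}9s^3+16(t-s)^3$ for $0\le s\le t$, and hence
$$
\gamma t^3-\frac{(t-s)^3}{16}-3\gamma s^3\le-\gamma s^3.
$$
Therefore
$$
E(t)\le C_1\|U_0\|_{H^1}+C_3E(t)^3,\qquad C_3=C_2\int_0^\infty e^{-\gamma s^3}ds.
$$
If $U_0$ is small enough, the continuity of $E$ implies that $E(t)\le2C_1\|U_0\|_{H^1}$ for all $t\ge0$. Thus \eqref{pair} holds for the bounded complete trajectories $Z_1=(p,q,U)$ and $Z_2=(p,q,0)$.

Next, suppose that \eqref{mane} holds. Let $P_N$ be the projection on the Fourier modes $|k|\le N$. Since $T$ has finite rank, the norm of $T(I-P_N)$ is at most $\frac12$ for $N$ large. Hence $|TZ|\le\frac12\|Z\|_{H^1}+C\|Z\|$. Applying \eqref{mane} to $Z_1(t)$ and $Z_2(t)$, we get $\|U(t)\|_{H^1}\le C\|U(t)\|$. As $U$ is uniformly bounded, \eqref{Uper} then gives
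$$
\frac{d}{dt}\|U\|^2\ge-C\|U\|_{H^1}^2\ge-C'\|U\|^2.
$$
Since $U_0\ne0$, this contradicts \eqref{pair}.

Finally, suppose that $\mathfrak A$ lies in a finite-dimensional Lipschitz submanifold. Then $\mathfrak A$ is covered by finitely many open sets, on each of which \eqref{mane} holds with a multiple of a projection of finite rank. Let $\delta$ be a Lebesgue number of this cover. By compactness, $2P_N$ satisfies \eqref{mane} for all the pairs at distance at least $\delta$, provided $N$ is large. The direct sum of these finitely many maps satisfies \eqref{mane} on all of $\mathfrak A$, which we have shown to be impossible.
\end{proof}

\subsection*{Remark 5.1}
Two distinct solutions of an ordinary differential equation with a Lipschitz vector field approach each other at most exponentially. Therefore \eqref{pair} also shows that no bi-Lipschitz change of variables, linear or not, embeds the dynamics on $\mathfrak A$ in such an equation. The number of equations and the exponent $3$ are the same as in the $C^\infty$ example of \cite{KZ}.

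\end{document}
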